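\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathrsfs}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\Lb}{\mathscr{L}_b}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\Tr}[1]{\mathrm{Tr}\left[#1\right]}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[A short proof of the gyrokinetic limit]{A short proof of the gyrokinetic limit\\ for the 2D Hartree equation}
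\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
P\'erice and Rougerie showed that the density of a solution to the planar Hartree equation in a large magnetic field converges to a solution of a drift equation. We give a short proof of their result, based on Plancherel's identity for a Husimi function of the position and the guiding center. No decomposition into Landau levels is needed. The proof gives convergence in Wasserstein distance at the optimal rate, the magnetic length $l_b$, in place of $l_b^{2/7}$. It requires two bounded derivatives of the potentials, and uses neither spatial moments nor the Pauli principle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A planar electron gas in a strong perpendicular magnetic field $b$, as in quantum Hall systems, moves on two time scales. Each particle turns quickly on a small circle, and the center of that circle drifts slowly. In mean-field theory the gas is described by a density matrix $\gamma_b$, with density $\rho_{\gamma_b}$. On the slow time scale it obeys Hartree's equation
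\begin{equation}\label{eq:Hartree}
 i l_b^2\,\partial_t\gamma_b=\left[\Lb+V+w\star\rho_{\gamma_b},\gamma_b\right],
 \qquad \Lb=\Big(i\hbar\nabla+\frac b2x^\perp\Big)^2,
 \qquad l_b=\sqrt{\frac\hbar b},
\end{equation}
where $V$ is an external potential and $w$ a pair interaction. We are interested in the limit $b\to\infty$ with $\hbar b\to1$, in which the spacing of the Landau levels is comparable to the potential energy.

Classical mechanics indicates what to expect. In the same time units, a particle with kinetic momentum $p$ in a potential $U$ satisfies $\dot x=2bp$ and $\dot p=-2b^2p^\perp-b\nabla U(x)$. Its guiding center $z=x-p^\perp/b$ therefore obeys
\begin{equation}\label{eq:classical}
 \dot z=\nabla^\perp U(x),\qquad |x-z|=\frac{|p|}{b}.
\end{equation}
At bounded energy $x$ and $z$ merge as $b\to\infty$, which leads to the drift equation
\begin{equation}\label{eq:drift}
 \partial_t\rho+\nabla^\perp(V+w\star\rho)\cdot\nabla\rho=0 .
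\end{equation}

The passage from \eqref{eq:Hartree} to \eqref{eq:drift} is a theorem of P\'erice and Rougerie~\cite{PR}, and theirs is the only earlier proof we know of. They work with the vortex coherent states of~\cite{CF}, labelled by a guiding center and a Landau level. Their errors grow with the level, so the levels are cut off at a carefully selected index. This calls for high-order expansions of the potential, a renormalization of the truncated density, and estimates on its spatial tails.

For the Vlasov equation, the gyrokinetic limit with Coulomb forces was studied by Golse and Saint-Raymond~\cite{GSR}. Filbet and Rodrigues~\cite{FR} turned guiding center identities such as \eqref{eq:classical} into Wasserstein estimates. Ben Porat~\cite{BP} treats a quantum Coulomb system in a different regime, with closely spaced Landau levels. In the usual semi-classical limit, Golse and Paul~\cite{GP} obtained transport estimates for Lipschitz forces, and Cotler and Hern\'andez~\cite{CH} proved an Egorov theorem for Husimi functions in Wasserstein distance. Equations with remainder for Husimi functions are central to the work of Chen, Lee and Liew~\cite{CLL}, extended to magnetic fields by Chen and Stegm\"uller~\cite{CS}. In our problem a unit of time contains of order $b^2$ cyclotron periods, so the fast motion has to be removed exactly before any stability estimate is applied.

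Our approach is to transcribe \eqref{eq:classical} directly. We keep the guiding center $z$ as a variable, but pair it with the position $x$ rather than with the Landau level. The resulting Husimi function is the squared modulus of a windowed Fourier transform, so that every error term can be computed or bounded by Plancherel's identity.

Several ingredients are borrowed. The distribution of $z$ is the untruncated semi-classical density of~\cite{PR}. From that paper we also take the observations that the kinetic energy drops out of its evolution and that the linear part of the potential produces the drift, as well as the plan of concluding by Dobrushin's argument~\cite{Dob}. Magnetic translations~\cite{Zak} and the Plancherel identity for windowed transforms~\cite[Chapter~3]{Gro} are classical. What we add is the treatment of the remainder, in Step~3 of the proof of Proposition~\ref{prop:main}, which makes the cut-off unnecessary. No result of~\cite{PR} is used in the proofs.

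\section{Main results}

\subsection{Setting and scaling}

\begin{notation}[\textbf{Assumptions and constants}]\label{not:model}\mbox{}\\
We write $x^\perp=(-x_2,x_1)$ and $\nabla^\perp=(-\partial_2,\partial_1)$. The parameters $\hbar,b>0$ are arbitrary. The potentials $V,w\in W^{2,\infty}(\R^2)$ are real, $w$ is even, and
\[
 L_V:=\Lip(\nabla V),\qquad L_w:=\Lip(\nabla w),\qquad L:=L_V+L_w .
\]
Let $\gamma_b\in L^\infty(\R_+,\mathcal L^1(L^2(\R^2)))$ be a trace-class solution of \eqref{eq:Hartree}, in Duhamel's sense, with
\[
 \gamma_b(0)\ge0,\qquad \Tr{\gamma_b(0)}=1,\qquad \Tr{\gamma_b(0)\Lb}<\infty .
\]
Its mean-field potential and drift velocity are
\[
 U_b:=V+w\star\rho_{\gamma_b},\qquad u_b:=\nabla^\perp U_b .
\]
With $H_b:=\Lb+V+\frac12w\star\rho_{\gamma_b}$, we set
\begin{equation}\label{eq:eps}
 E:=\Tr{\gamma_b(0)H_b(0)}+\norm{V}_{L^\infty}+\norm{w}_{L^\infty},
 \qquad
 \eps:=\frac{\sqrt{2E}}{b}=l_b\sqrt{\frac{2E}{\hbar b}} .
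\end{equation}
Since $\Lb\ge\hbar b$, we have $E\ge\hbar b$ and $\eps\ge\sqrt2\,l_b$.\hfill$\diamond$
\end{notation}

The length $\eps$ is a bound on the typical cyclotron radius. It is of order $l_b$ when $\hbar b\to1$ and the energy stays bounded.

\subsection{Statements}

The first theorem says that $\rho_{\gamma_b}$ solves \eqref{eq:drift} weakly, up to an error of order $\eps$.

\begin{theorem}[\textbf{Approximate drift equation}]\label{th:weak}\mbox{}\\
In the setting of Notation~\ref{not:model}, for every $\varphi\in C_c^\infty([0,\infty)\times\R^2)$,
\begin{equation}\label{eq:weak}
 \abs{\int_0^\infty\!\!\int_{\R^2}\rho_{\gamma_b}\left(\partial_t\varphi+u_b\cdot\nabla\varphi\right)
 +\int_{\R^2}\varphi(0)\rho_{\gamma_b}(0)}\le C(\varphi,V,w)\,\eps .
\end{equation}
\end{theorem}

For probability measures $\mu,\nu$ on $\R^2$, let $W_1(\mu,\nu)\in[0,\infty]$ be the infimum of $\iint|x-y|\dd\pi$ over their couplings $\pi$. The Kantorovich--Rubinstein theorem~\cite[Theorem~1.14]{Vil} states that
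\begin{equation}\label{eq:KR}
 W_1(\mu,\nu)=\sup\Big\{\int\varphi\dd(\mu-\nu)\ :\ \varphi\text{ bounded},\ \Lip(\varphi)\le1\Big\}.
\end{equation}
One may restrict to compactly supported $\varphi$, by truncating at the heights $\pm(n-|x|)_+$ and letting $n\to\infty$.

\begin{theorem}[\textbf{Convergence in Wasserstein distance}]\label{th:conv}\mbox{}\\
In the setting of Notation~\ref{not:model}, let $\rho\in L^\infty(\R_+,L^1(\R^2))$ be a weak solution of \eqref{eq:drift}, taken weakly continuous in time, whose initial datum is a probability density. Then for all $t\ge0$,
\begin{equation}\label{eq:conv}
 W_1\big(\rho_{\gamma_b}(t),\rho(t)\big)\le e^{(L_V+2L_w)t}\Big(W_1\big(\rho_{\gamma_b}(0),\rho(0)\big)+6\eps\Big).
\end{equation}
\end{theorem}

\begin{remark}[\textbf{The theorems of P\'erice and Rougerie}]\mbox{}\\
These statements contain the two main results of~\cite{PR}, Theorems~2.3 and~2.4 there. That paper assumes $\hbar b\to1$ and $E$ bounded. For large $b$ we then have $l_b\le1$ and $\eps\le3El_b$.

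Its first theorem is \eqref{eq:weak} with error $l_b^{2/7}$, for $V,w\in W^{4,\infty}$ and $\gamma_b(0)\le2\pi l_b^2$. The initial term is printed there with a minus sign. This is a misprint: integration by parts gives a plus sign, and the two expressions differ by $2\int\varphi(0)\rho_{\gamma_b}(0)$, which need not be small.

Its second theorem assumes in addition that $V,w\in W^{9,\infty}$, that certain derivatives are integrable, and that $\Tr{\gamma_b(0)|x|^p}$ is bounded for some $p>7$. It bounds $\abs{\int\varphi\,(\rho_{\gamma_b}(t)-\rho(t))}$ by
\[
 \widetilde C\,\big(\norm{\varphi}_{W^{1,\infty}}+\norm{\nabla\varphi}_{L^2}\big)
 \Big(W_1\big(\rho_{\gamma_b}(0),\rho(0)\big)+l_b^{\min\left(2\frac{p-7}{4p-7},\frac27\right)}\Big),
\]
with an explicit $\widetilde C\ge e^{\Lambda t}(1+C(p)E)$, where $\Lambda=2(\norm{V}_{W^{2,\infty}}+\norm{w}_{W^{2,\infty}})$. For the same quantity, \eqref{eq:conv} gives the bound
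\[
 e^{\Lambda t}\norm{\nabla\varphi}_{L^\infty}\Big(W_1\big(\rho_{\gamma_b}(0),\rho(0)\big)+18E\,l_b\Big).
\]
This implies theirs, including the form of the constant, with $C(p)=18$.\hfill$\diamond$
\end{remark}

\begin{remark}[\textbf{The rate is optimal}]\mbox{}\\
Take $V=w=0$ and $\rho(t)\equiv\rho_{\gamma_b}(0)$. Let $\gamma_b(0)=N^{-1}e^{ix_1/\hbar}Pe^{-ix_1/\hbar}$, where $P$ projects on the first $N$ angular momentum states of the lowest Landau level. Then $E=1+\hbar b$, and the Pauli bound holds if $2\pi l_b^2N\ge1$. The Hamiltonian is quadratic, so the mean position and momentum follow the classical equations, starting from $p=(1,0)$. At odd multiples of $t=\pi/(2b^2)$ the mean position has moved by $2/b$. At those times $W_1(\rho_{\gamma_b}(t),\rho(t))\ge2/b$, which is of order $\eps$ when $\hbar b\to1$.\hfill$\diamond$
\end{remark}

\subsection{Plan of the paper}

Section~\ref{sec:prelim} recalls magnetic translations and energy conservation. Sections~\ref{sec:Husimi} and~\ref{sec:dyn} establish the quantum versions of the second and first identities in \eqref{eq:classical}, respectively, and Theorem~\ref{th:weak} follows. Section~\ref{sec:stab} deduces Theorem~\ref{th:conv}. From now on we write $l$ for $l_b$.

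\section{Magnetic translations and the Hartree flow}\label{sec:prelim}

\subsection{Magnetic translations}

Let $D:=\nabla-\frac{i}{2l^2}x^\perp$. The operator $\Lb=-\hbar^2D^2$ is associated with the form
\[
 q(\psi,\psi'):=\hbar^2\langle D\psi,D\psi'\rangle
 \qquad\text{on}\qquad \mathcal Q:=\{\psi\in L^2: D\psi\in L^2\}.
\]
Scalar products are antilinear on the left. For $h\in\R^2$, define the unitary operator
\[
 (T_h\psi)(x):=e^{ix^\perp\cdot h/(2l^2)}\,\psi(x+h).
\]
Since $\nabla_x(x^\perp\cdot h)=-h^\perp$, we have $DT_h=T_hD$. Hence $T_h$ preserves $q$ and commutes with the group generated by $\Lb$.

\subsection{Conserved quantities}

It is convenient to represent $\gamma_b$ by a single wave function with values in $\ell^2(\mathbb N)$. Operators act on each component, and $\overline a\,a'$ denotes the scalar product of $a,a'\in\ell^2$.

\begin{lemma}[\textbf{Wave function and energy bound}]\label{lem:energy}\mbox{}\\
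There is $\psi(t)\in L^2(\R^2,\ell^2)$ with $\norm{\psi(t)}=1$ and $|\psi(t)|^2=\rho_{\gamma_b}(t)$, such that $\widetilde\psi(t):=e^{it\Lb/l^2}\psi(t)$ is $C^1$ in time with values in $\mathcal Q$, and
\begin{equation}\label{eq:interaction}
 il^2\partial_t\widetilde\psi=e^{it\Lb/l^2}U_b\psi,
 \qquad \hbar^2\norm{D\psi(t)}^2\le E .
\end{equation}
\end{lemma}

\begin{proof}
By Duhamel's formula $\gamma_b$ is continuous in trace norm, so $t\mapsto U_b(t)$ is continuous in $W^{2,\infty}$. Multiplication by a $W^{1,\infty}$ function is bounded on both $L^2$ and $\mathcal Q$. The Dyson series for the unitary propagator $S(t)$ of $l^{-2}(\Lb+U_b(t))$ therefore converges on both spaces. By uniqueness for the linear equation, $\gamma_b(t)=S(t)\gamma_b(0)S(t)^*$. Write $\gamma_b(0)=\sum_j|\psi_j\rangle\langle\psi_j|$ and set $\psi(t):=(S(t)\psi_j)_j$. This gives every claim except the energy bound.

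For fixed real $\phi\in W^{1,\infty}$, the equation for $\psi\in C(\R_+,\mathcal Q)\cap C^1(\R_+,\mathcal Q')$ yields
\[
 \frac{\mathrm d}{\mathrm dt}\,q(\psi,\psi)=\frac2{l^2}\im q(\psi,U_b\psi),
 \qquad
 \frac{\mathrm d}{\mathrm dt}\int\phi\,|\psi|^2=-\frac2{l^2}\im q(\psi,\phi\psi).
\]
As $w$ is even, the derivative of the potential energy $\int(V+\frac12w\star|\psi|^2)|\psi|^2$ at time $t$ is given by the second formula with $\phi=U_b(t)$. Thus $\Tr{\gamma_bH_b}$ is constant. The potential energy is at least $-\norm V_{L^\infty}-\norm w_{L^\infty}$, so $q(\psi,\psi)\le E$.
\end{proof}

In particular $\rho_{\gamma_b}(t)$ is a probability density, so $\Lip(u_b(t))\le L$.

\section{A Husimi function for position and guiding center}\label{sec:Husimi}

Time is fixed in this section. We use the window $g(h):=(2\pi l^2)^{-1/2}e^{-|h|^2/(4l^2)}$, for which
\begin{equation}\label{eq:moments}
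 \int g^2=1,\qquad \int|h|^2g^2=2l^2,\qquad \int|h|^4g^2=8l^4 .
\end{equation}

\begin{definition}[\textbf{Husimi function and guiding center density}]\mbox{}\\
For a measurable function $m(x,h)$ with $|m|\le C(1+|h|^2)$, let
\begin{equation}\label{eq:transform}
 \Psi[m](x,z):=\frac1{2\pi l^2}\int_{\R^2}m(x,h)\,g(h)\,e^{-iz^\perp\cdot h/l^2}\,(T_h\psi)(x)\dd h .
\end{equation}
We set
\[
 \Psi:=\Psi[1],\qquad f(x,z):=|\Psi(x,z)|^2,\qquad \mu_b(z):=\int_{\R^2}f(x,z)\dd x .
\]
\hfill$\diamond$
\end{definition}

For fixed $x$, \eqref{eq:transform} is a Fourier transform in $h$, evaluated at $z^\perp/l^2$. Plancherel's identity thus reads, for every $x$,
\begin{equation}\label{eq:Plancherel}
 \int_{\R^2}\overline{\Psi[m]}\,\Psi[m']\dd z
 =\int_{\R^2}\overline{m(x,h)}\,m'(x,h)\,g(h)^2\,\rho_{\gamma_b}(x+h)\dd h .
\end{equation}
In particular each $\Psi[m]$ is in $L^2(\R^4)$, and $f$ is a probability density with marginals $g^2\star\rho_{\gamma_b}$ in $x$ and $\mu_b$ in $z$.

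\begin{proposition}[\textbf{The particle is close to its guiding center}]\label{prop:close}\mbox{}\\
We have
\begin{equation}\label{eq:close}
 \iint|x-z|^2f(x,z)\dd x\dd z\le\eps^2
 \qquad\text{and}\qquad
 W_1(\rho_{\gamma_b},\mu_b)\le2\eps .
\end{equation}
\end{proposition}

\begin{proof}
Write
\[
 \Psi(x,z)=\frac1{2\pi l^2}\int e^{i(x-z)^\perp\cdot h/l^2}a(x,h)\dd h,
 \qquad a(x,h):=g(h)\,e^{-ix^\perp\cdot h/(2l^2)}\psi(x+h).
\]
By Plancherel's identity, $\iint|x-z|^2f=l^4\iint|\nabla_ha|^2$. Using $\nabla g=-hg/(2l^2)$ and $x^\perp=(x+h)^\perp-h^\perp$, we find
\[
 \nabla_ha=g(h)\,e^{-ix^\perp\cdot h/(2l^2)}\Big((D\psi)(x+h)+\frac{ih^\perp-h}{2l^2}\,\psi(x+h)\Big).
\]
Expand the square and integrate in the variables $x+h$ and $h$. The cross term is odd in $h$ and drops out. Since $|ih^\perp-h|^2=2|h|^2$, \eqref{eq:moments} and Lemma~\ref{lem:energy} give
\[
 \iint|x-z|^2f=l^4\norm{D\psi}^2+l^2\le\frac{E+\hbar b}{b^2}\le\eps^2 .
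\]
As $f$ is a coupling of its marginals, $W_1(g^2\star\rho_{\gamma_b},\mu_b)\le\eps$. Finally,
\[
 W_1(\rho_{\gamma_b},g^2\star\rho_{\gamma_b})\le\int|h|g^2\le\sqrt2\,l\le\eps. \qedhere
\]
\end{proof}

\section{Dynamics of the densities}\label{sec:dyn}

\subsection{The guiding center density}

The next estimate is the core of the paper. It involves only one derivative of the test function, which is what will allow us to work directly with $W_1$.

\begin{proposition}[\textbf{Drift of the guiding center}]\label{prop:main}\mbox{}\\
The function $\mu_b$ is $C^1$ on $\R_+\times\R^2$. At every time, and for every real, compactly supported Lipschitz function $\varphi$ on $\R^2$,
\begin{equation}\label{eq:main}
 \abs{\int_{\R^2}\big(\varphi\,\partial_t\mu_b-\mu_b\,u_b\cdot\nabla\varphi\big)}\le4L\eps\norm{\nabla\varphi}_{L^\infty}.
\end{equation}
\end{proposition}

\begin{proof}
\textbf{Step 1: the kinetic energy drops out.} We have $\Psi(\cdot,z)=K_z\psi$, where
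\[
 K_z:=\frac1{2\pi l^2}\int_{\R^2}g(h)\,e^{-iz^\perp\cdot h/l^2}\,T_h\dd h .
\]
This operator is bounded and depends smoothly on $z$. It commutes with $e^{it\Lb/l^2}$, because each $T_h$ does. Hence $\mu_b(t,z)=\|K_z\widetilde\psi(t)\|^2$ is $C^1$, and by \eqref{eq:interaction},
\begin{equation}\label{eq:dtmu}
 \partial_t\mu_b(z)=\frac2{l^2}\im\langle K_z\psi,K_zU_b\psi\rangle
 =\frac2{l^2}\im\int\overline\Psi\;\Psi\big[U_b(x+h)\big]\dd x .
\end{equation}

\medskip
\noindent\textbf{Step 2: the linear part of the potential gives the drift.} Since $h\cdot\nabla U_b=h^\perp\cdot u_b$, Taylor's formula reads
\[
 U_b(x+h)=U_b(x)+h^\perp\cdot u_b(x)+R(x,h),\qquad |R(x,h)|\le\frac L2|h|^2 ,
\]
with $R$ real. As $-z^\perp\cdot h=z\cdot h^\perp$, differentiating \eqref{eq:transform} gives $\Psi[h^\perp]=-il^2\nabla_z\Psi$. Therefore
\[
 \Psi\big[U_b(x+h)\big]=U_b(x)\Psi-il^2u_b(x)\cdot\nabla_z\Psi+\Psi[R].
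\]
The first term does not contribute to the imaginary part in \eqref{eq:dtmu}, and we obtain
\begin{equation}\label{eq:exact}
 \partial_t\mu_b(z)=\int\big(-u_b(x)\cdot\nabla_zf(x,z)+r(x,z)\big)\dd x,
 \qquad r:=\frac2{l^2}\im\big(\overline\Psi\,\Psi[R]\big).
\end{equation}
Both $\nabla_zf$ and $r$ are in $L^1(\R^4)$, being sums of products of $L^2$ functions.

\medskip
\noindent\textbf{Step 3: the remainder has zero mean in $z$.} Because $R$ is real, \eqref{eq:Plancherel} shows that for every $x$,
\[
 \int r(x,z)\dd z=\frac2{l^2}\im\int R(x,h)\,g(h)^2\rho_{\gamma_b}(x+h)\dd h=0 .
\]
When testing $r$ against $\varphi(z)$, we may therefore subtract $\varphi(x)$. Multiplying \eqref{eq:exact} by $\varphi(z)$ and integrating by parts in $z$, we arrive at
\begin{multline*}
 \int\big(\varphi\,\partial_t\mu_b-\mu_b\,u_b\cdot\nabla\varphi\big)
 =\iint\big(u_b(x)-u_b(z)\big)\cdot\nabla\varphi(z)\,f(x,z)\dd x\dd z\\
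 +\iint\big(\varphi(z)-\varphi(x)\big)\,r(x,z)\dd x\dd z .
\end{multline*}
By \eqref{eq:close}, the first term is at most $L\eps\norm{\nabla\varphi}_{L^\infty}$ in absolute value. For the second, \eqref{eq:Plancherel} and \eqref{eq:moments} give
\[
 \norm{\Psi[R]}_{L^2(\R^4)}^2\le\frac{L^2}4\int|h|^4g^2=2L^2l^4 .
\]
By the Cauchy--Schwarz inequality and \eqref{eq:close}, that term is bounded by
\[
 \frac2{l^2}\norm{\nabla\varphi}_{L^\infty}\big\||x-z|\Psi\big\|_{L^2(\R^4)}\norm{\Psi[R]}_{L^2(\R^4)}
 \le2\sqrt2\,L\eps\norm{\nabla\varphi}_{L^\infty}.
\]
Since $1+2\sqrt2\le4$, this proves \eqref{eq:main}.
\end{proof}

\begin{remark}[\textbf{Link with vortex coherent states}]\mbox{}\\
A comparison of kernels shows that $K_z=(2\pi l^2)^{-1/2}\Pi_z$, where $\Pi_z$ is the sum over all Landau levels of the coherent state projectors of~\cite{PR}. Thus $\mu_b$ is the density denoted there by $\rho^{sc}_{\gamma_b}$, and the formula for $\Psi[h^\perp]$ is their commutator identity for $\nabla_z^\perp\Pi_z$. We expand the potential around $x$ rather than $z$. The remainder then depends only on $(x,h)$, so that \eqref{eq:Plancherel} applies to it, and its size is set by the window alone. This is why no higher moment of the kinetic energy is needed.\hfill$\diamond$
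\end{remark}

\subsection{The physical density}

\begin{proof}[Proof of Theorem~\ref{th:weak}]
We may take $\varphi$ real. Let $\chi:=\partial_t\varphi+u_b\cdot\nabla\varphi$. Integrating by parts in time and using Proposition~\ref{prop:main},
\begin{align*}
 \abs{\int_0^\infty\!\!\int\mu_b\chi+\int\varphi(0)\mu_b(0)}
 &=\abs{\int_0^\infty\!\!\int\big(\mu_b\,u_b\cdot\nabla\varphi-\varphi\,\partial_t\mu_b\big)}\\
 &\le4L\eps\int_0^\infty\norm{\nabla\varphi(t)}_{L^\infty}\dd t .
\end{align*}
By \eqref{eq:close}, replacing $\mu_b$ with $\rho_{\gamma_b}$ on the left costs at most
\[
 2\eps\Big(\norm{\nabla\varphi(0)}_{L^\infty}+\int_0^\infty\norm{\nabla\chi(t)}_{L^\infty}\dd t\Big).
\]
The bracket is bounded in terms of $\varphi,V,w$ only, because $\Lip(u_b)\le L$ and $|u_b|\le\norm{\nabla V}_{L^\infty}+\norm{\nabla w}_{L^\infty}$.
\end{proof}

\section{Comparison with the classical flow}\label{sec:stab}

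We conclude with Dobrushin's argument~\cite{Dob}, in dual form. The field $u:=\nabla^\perp(V+w\star\rho)$ is bounded, divergence free, and Lipschitz in space uniformly in time. Let $\Phi_{t,s}$ be its flow from time $s$ to time $t$. For such a field, the only weakly continuous solution of the linear equation $\partial_t\rho+\operatorname{div}(u\rho)=0$ with datum $\rho(0)$ is the push-forward $(\Phi_{t,0})_*\rho(0)$; see~\cite[Section~8.1]{AGS}. In particular $\rho(t)$ is a probability density. It follows that $u$ is continuous, that $\Lip(u(t))\le L$, and that $\Lip(\Phi_{t,s})\le e^{L|t-s|}$.

\begin{proof}[Proof of Theorem~\ref{th:conv}]
We may assume that $W_1(\rho_{\gamma_b}(0),\rho(0))$ is finite. Set $d(t):=W_1(\mu_b(t),\rho(t))$. By \eqref{eq:close},
\begin{equation}\label{eq:transfer}
 d(0)\le W_1\big(\rho_{\gamma_b}(0),\rho(0)\big)+2\eps,
 \qquad
 W_1\big(\rho_{\gamma_b}(t),\rho(t)\big)\le d(t)+2\eps .
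\end{equation}

\medskip
\noindent\textbf{Step 1: transport of the test function.} Fix $t$ and a compactly supported $\varphi$ with $\Lip(\varphi)\le1$. For $0\le s\le t$, let $\varphi_s:=\varphi\circ\Phi_{t,s}$. This function is Lipschitz in $(s,z)$ and compactly supported, and it is constant along the flow. Thus
\[
 \partial_s\varphi_s+u\cdot\nabla\varphi_s=0\ \text{ a.e.},\qquad
 \Lip(\varphi_s)\le e^{L(t-s)},\qquad
 \int\varphi\,\rho(t)=\int\varphi_0\,\rho(0).
\]
Since $\mu_b$ is $C^1$, we deduce
\[
 \int\varphi\,\big(\mu_b(t)-\rho(t)\big)
 =\int\varphi_0\,\big(\mu_b(0)-\rho(0)\big)
 +\int_0^t\!\!\int\big(\varphi_s\,\partial_s\mu_b-\mu_b\,u\cdot\nabla\varphi_s\big)\dd z\dd s .
\]
In the last integral write $u=u_b+(u-u_b)$ and apply Proposition~\ref{prop:main}. Taking the supremum over $\varphi$ gives
\begin{equation}\label{eq:pre}
 d(t)\le e^{Lt}d(0)+\int_0^te^{L(t-s)}\big(4L\eps+\norm{u_b(s)-u(s)}_{L^\infty}\big)\dd s .
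\end{equation}

\medskip
\noindent\textbf{Step 2: Gr\"onwall's lemma.} We have $u_b-u=\nabla^\perp w\star(\rho_{\gamma_b}-\rho)$. This is bounded by $2\norm{\nabla w}_{L^\infty}$, so $d$ is locally bounded by \eqref{eq:pre}. It is also measurable, being a supremum of continuous functions. Moreover, \eqref{eq:KR} and \eqref{eq:transfer} give
\[
 \norm{u_b(s)-u(s)}_{L^\infty}\le L_w\big(d(s)+2\eps\big).
\]
Since $\int_0^te^{L(t-s)}4L\eps\dd s=4\eps(e^{Lt}-1)$, inequality \eqref{eq:pre} shows that $\delta(t):=e^{-Lt}(d(t)+4\eps)$ satisfies
\[
 \delta(t)\le\delta(0)+L_w\int_0^t\delta(s)\dd s .
\]
Hence $d(t)+4\eps\le e^{(L+L_w)t}(d(0)+4\eps)$. Together with \eqref{eq:transfer}, this is \eqref{eq:conv}.
\end{proof}

\end{document}
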